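\documentclass[11pt]{article}
\usepackage[top=2cm,bottom=2.5cm,right=2.5cm,left=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fs}{F^{\mathrm{slow}}}
\newcommand{\Ff}{F^{\mathrm{fast}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
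\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Linear Landau limit for a tagged particle in a free gas\\ in every dimension $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tagged particle is coupled with strength $1/N$ to a free gas of density $N$ at equilibrium. Bodineau and Le Bris showed that, in dimensions $d\geq4$, its velocity converges on the timescale $N$ to the diffusion associated with the linear Landau equation. We prove this in all dimensions $d\geq2$, for any initial velocity, with a polynomial rate and up to times $N^{1+c}$. As a consequence, the position converges to a Brownian motion beyond the kinetic timescale. In the plane, neither the slow particles nor the recollisions can be discarded. We control the former by martingales running in both directions of time, and the latter by a concentration bound which is uniform over the possible trajectories.
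\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

A particle which undergoes many weak collisions is expected to have a diffusing velocity, even though it obeys Newton's laws (see \cite[Chapter 8]{Spohn}). For a frozen random environment, this was proved by Kesten and Papanicolaou \cite{KP80} in dimensions $d\geq3$. The plane, where the trajectory crosses its own past, required separate arguments \cite{DGL87,KR2}. Times longer than the kinetic one were reached in \cite{KR1}, and in \cite{LT20} for the low density Lorentz gas.

Much less is known when the environment moves and reacts to the particle. For a gas with mean field interactions, a tagged particle should follow the linear Lenard--Balescu equation \cite{NVW22}. This has been justified for short times \cite{DS21}, and on the kinetic timescale for a truncated hierarchy with added noise \cite{DLB25}.

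Bodineau and Le Bris \cite{BLB} studied the Hamiltonian model in which the gas particles interact only with the tagged one. Fix $\eta\geq2$ and let $\bbT=[-N^\eta,N^\eta]^d$ be a periodic box. Let $\Phi\in\mathcal C^3_c(\bbR^d)$ be even, not identically zero, and supported in the ball $\cB(0,R)$. The tagged particle $(X_t,V_t)$ and the gas particles $(x^i_t,v^i_t)$ evolve according to
\begin{equation}\label{eq:dyn}
\dot X_t=V_t,\quad \dot V_t=-\frac1N\sum_i\nabla\Phi(X_t-x^i_t),\qquad
\dot x^i_t=v^i_t,\quad \dot v^i_t=\frac1N\nabla\Phi(X_t-x^i_t).
\end{equation}
The main theorem of \cite{BLB} states that, for $d\geq4$ and a gas of density $N$ at equilibrium, $(V_{\tau N})_{\tau\in[0,1]}$ converges in law to the linear Landau diffusion. The initial velocity is assumed there to have a bounded $\mathcal C^1$ density with respect to the Maxwellian. The restriction on the dimension comes from the gas particles which move along with the tagged particle, and from those which collide with it again. Dimensions $3$ and $2$ are left open in \cite{BLB}, the second being described as the harder one.

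In this paper we remove this restriction, under the same assumptions on the potential. The result is also quantitative, and it extends past the kinetic timescale.

\subsection{Formalism and main result}

\subsubsection{Initial measure}

Let $\gamma$ be the standard Gaussian density on $\bbR^d$. Given a probability measure $\mu$ on $\bbR^d$, define $\bbP_\mu$ as follows. The position $X_0$ is uniform on $\bbT$, and $V_0$ is independent of it with law $\mu$. Given these, the initial data $z_i=(x_i,v_i)$ of the gas form a Poisson point process $\omega$ with intensity
\[
N e^{-\Phi(x-X_0)/N}\,\nu(dz),\qquad \nu(dz):=\gamma(v)\,dx\,dv .
\]
We write $\bbP_{v_0}$ when $\mu=\delta_{v_0}$, and $\bbP$ when $\mu=\gamma$. The measure considered in \cite{BLB} is $\bbP_{g_0\gamma}$. The measure $\bbP$ is the grand canonical Gibbs measure, and it is invariant under \eqref{eq:dyn}.

\subsubsection{Main result}

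For $u\neq0$ and $V\in\bbR^d$, set
\begin{equation}\label{eq:coeff}
\sfb(u)=\int_{\bbR^d}\nabla\Phi(r)\otimes\int_0^\infty\nabla\Phi(r-su)\,ds\,dr,\qquad
D(V)=\int_{\bbR^d}\sfb(u)\gamma(V+u)\,du,\qquad \Lambda(V)=-D(V)V .
\end{equation}
These are the coefficients of \cite{BLB}. With $\Sigma=D^{1/2}$ and $W$ a Brownian motion, the limiting process is
\begin{equation}\label{eq:sde}
d\cV_\tau=2\Lambda(\cV_\tau)\,d\tau+\sqrt2\,\Sigma(\cV_\tau)\,dW_\tau .
\end{equation}
Its generator is $\cL f=D:\nabla^2f+2\Lambda\cdot\nabla f$, and its law solves the linear Landau equation $\partial_\tau f=\nabla\cdot(D(\nabla f+Vf))$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $c=1/20000$. For $N$ large enough and every $v_0$ with $|v_0|\leq\sqrt{\log N}$, there is a coupling of the particle system with law $\bbP_{v_0}$ and of the diffusion \eqref{eq:sde} started from $v_0$ such that
\[
\mathrm{Prob}\Big[\sup_{0\leq\tau\leq N^c}|V_{\tau N}-\cV_\tau|>N^{-c}\Big]\leq N^{-c}.
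\]
\end{theorem}

In the next statement, $X_t-X_0$ stands for the displacement $\int_0^tV_s\,ds\in\bbR^d$.

\begin{corollary}\label{cor}
Let $d\geq2$.
\begin{enumerate}[label=(\roman*)]
\item For any probability measure $\mu$, under $\bbP_\mu$ the process $\big(N^{-1}(X_{\tau N}-X_0),V_{\tau N}\big)_{\tau\geq0}$ converges in law, locally uniformly in time, to $\big(\int_0^\tau\cV_s\,ds,\cV_\tau\big)_{\tau\geq0}$ with $\cV_0\sim\mu$.
\item Let $\lambda_N\to\infty$ with $\lambda_N\leq N^c$. Under $\bbP$, the process $\big(N^{-1}\lambda_N^{-1/2}(X_{\tau\lambda_NN}-X_0)\big)_{\tau\in[0,1]}$ converges in law to a Brownian motion. Its covariance is the positive definite matrix $2\int_0^\infty\bbE[\cV_0\otimes\cV_s]\,ds$, where $\cV_0\sim\gamma$.
\end{enumerate}
\end{corollary}

\begin{remark}
The condition $d\geq2$ is exactly the one under which the collision kernel $\sfb$ is nontrivial. For $d=1$ one has $\sfb(u)=0$ for all $u\neq0$, so any diffusion would have to come from resonant particles alone, as in the wave models of \cite{EP10}. We prove nothing about that case. The value of $c$ is not meant to be optimal.
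\end{remark}

\subsection{Sketch of the proof}

This subsection is heuristic. The limiting drift corresponds to a force of order $1/N$, so all the other forces must be $o(1/N)$ after averaging in time.

\paragraph{The difficulties in the plane.} The particles with relative speed below $N^{-1/3}$ accompany the tagged particle for a time $N^{1/3}$, beyond which the dynamics is no longer stable. For $d=2$ they exert a force of order $N^{-5/6}$. The particles which come back after a time of order $N$ have a total strength of order $N^{1-d}$, which is $1/N$ in the plane. Both families therefore have to be controlled through cancellations. We call a particle \emph{slow} or \emph{fast} according to whether its relative speed is below or above a threshold $w_0$.

\paragraph{Fast particles are a noise in both directions of time.} Let $F^a$ be the force exerted by a family of fast particles, and let $B$ be a function of $V$ and of the slower particles. Inserting one particle and computing its effect, as in \cite{BLB}, gives an It\^o formula
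\[
\int F^a\cdot B\,dt\simeq\text{martingale}+\frac1N\int D_a:\nabla_VB\,dt .
\]
After time reversal, the same formula holds with a backward martingale and the opposite sign in front of the last term. Each of the two integrals is thus a combination of martingales. In particular, $N^{-1}\int_0^N\Div_VA\,dt$ is bounded by the size of $A$, even when $\nabla_VA$ is very large. This is the forward--backward decomposition of Lyons and Zheng \cite{LZ88}, which leads to bounds of Kipnis--Varadhan type \cite{KV86,Wu99,KLO12}. Here it is applied to a deterministic system.

\paragraph{Slow particles.} We average their force along straight lines over a time $H$ by means of a corrector. Up to small errors, this force becomes the sum of a time derivative, of a divergence in $V$, and of terms $F^a\cdot B$. No stability of the dynamics over the time $H$ is needed. All these terms are small if $(Nw_0)^{1/3}\ll H\ll w_0^{-3}$, which requires $w_0\ll N^{-1/10}$. The idea that velocity diffusion tames the resonances is also central in \cite{DLB25}, where a diffusion is added to the model for this purpose.

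\paragraph{Recollisions.} A fast particle needs a time of order $Nw_0^2$ to come back. For a prescribed trajectory of the tagged particle, the momentum transferred by the returning particles is a linear statistic of a Poisson process. Its concentration is strong enough to allow a union bound over all discretized trajectories, provided that $w_0\gg N^{-1/9}$. The two conditions on $w_0$ are compatible.

\subsection{Notations}

The constants $C$ (large) and $c_0$ (small) may change from line to line and do not depend on $N$, which is always large. We set $\eps=N^{-1/2}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Unless stated otherwise we work under $\bbP$, and we use its stationarity freely.

\begin{itemize}
\item We write $Y\prec b$, or $Y=O_\prec(b)$, if $\|Y\|_{L^q}\leq C_{q,\delta}N^\delta b$ for all $q\geq1$ and $\delta>0$, uniformly in the parameters (such as time). This relation is stable under products, conditional expectations, integrals, and maxima over polynomially many terms.

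\item An event is \emph{overwhelming} if its complement has probability $O(N^{-k})$ for every $k$. If $Y\prec b$, then $\{|Y|\leq N^\delta b\}$ is overwhelming for every $\delta>0$. All the variables below are $\prec N^C$, because the number $\mathcal N$ of gas particles is, and all the bounds $b$ are at least $N^{-C}$. So the converse holds as well, and an estimate only needs to be checked on an overwhelming event.

\item The relative coordinates are $r^i_t=x^i_t-X_t$ and $u^i_t=v^i_t-V_t$. We set
\[
\pi_t(\varphi)=\frac1N\sum_i\varphi(r^i_t,u^i_t),\qquad F_t=\pi_t(\nabla\Phi)=\dot V_t,\qquad F^a_t=\pi_t\big(a(u)\nabla\Phi(r)\big).
\]
The gradient $\nabla_V$ is taken at fixed $(r^i,v^i)_i$, so that $\nabla_V\pi(\varphi)=-\pi(\nabla_u\varphi)$. We also set $D_a(V)=\int a(u)\sfb(u)\gamma(V+u)\,du$.

\item \emph{The ball} is the closed ball $\cB(X_t,R)$. For a time interval $I$, the $\sigma$-field $\cH_I$ is generated by the trajectories, during $I$, of the tagged particle and of the gas particles which visit the ball during $I$. We write $\cH_t=\cH_{[0,t]}$.

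\item We set $\osc_IV=\sup_{s,t\in I}|V_t-V_s|$ and $\Omega_w(I)=\{\osc_IV\leq w/100\}$.

\item The numbers $w_0,H,\ell,\Delta N,T_*$ are powers of $2$ such that, up to a factor $2$,
\begin{equation}\label{eq:param}
w_0\asymp N^{-0.104},\quad H\asymp N^{0.302},\quad \ell\asymp N^{0.79},\quad \Delta\asymp N^{-1/400},\quad T_*\asymp N^{1.01}.
\end{equation}
For $w\in[w_0,1]$, the \emph{interaction time} at relative speed $w$ is $t_w=10(R+1)/w$.

\item We fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_w(u)=\chi(|u|/w)$. Let $a_1=1-\chi_1$, and $a_w=\chi_{2w}-\chi_w$ for dyadic $w\leq1/2$. Then $F=\Fs+\Ff$, where
\[
\Fs=F^{\chi_{w_0}},\qquad \Ff=F^{1-\chi_{w_0}}=\sum_{w_0\leq w\leq1}F^{a_w}.
\]
\end{itemize}

\section{Convergence of the tagged particle}

\subsection{Martingale problem}

The theorem will be deduced from the following description of one macroscopic step of length $\Delta$.

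\begin{proposition}\label{prop:step}
For $0\leq t\leq T_*-\Delta N$, we have $\osc_{[t,t+\Delta N]}V\prec\Delta^{1/2}$ and
\begin{align*}
\bbE[V_{t+\Delta N}-V_t\,|\,\cH_t]&=2\Delta\Lambda(V_t)+O_\prec(\Delta^{3/2}),\\
\bbE[(V_{t+\Delta N}-V_t)^{\otimes2}\,|\,\cH_t]&=2\Delta D(V_t)+O_\prec(\Delta^{3/2}).
\end{align*}
\end{proposition}

It rests on three estimates, which are proved in Section~\ref{sec:dyn}. From now on, $f$ is a fixed polynomial of degree at most $2$.

\begin{proposition}[Short times]\label{prop:short}
For $Hw_0\leq T\leq\ell$, we have $\osc_{[0,T]}V\prec\sqrt{T/N}$. Moreover $\int_0^\ell\Ff_t\,dt\prec\sqrt{\ell/N}$.
\end{proposition}

\begin{proposition}[Slow particles]\label{prop:slow}
For $T\leq N$,
\[
\one_{\Omega_1([0,T])}\int_0^T\nabla f(V_t)\cdot\Fs_t\,dt\prec N^{-1/200}.
\]
\end{proposition}

\begin{proposition}[Fast particles]\label{prop:fast}
We have
\[
\bbE\Big[\int_0^\ell\Big(\nabla f(V_t)\cdot\Ff_t-\frac1N\cL f(V_t)\Big)dt\,\Big|\,\cH_{[-T_*,0]}\Big]\prec N^{-1/200}\,\frac\ell N .
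\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
To bound the oscillation we may take $t=0$. The variable $\xi_k=\int_{k\ell}^{(k+1)\ell}\Ff_s\,ds$ is $\cH_{(k+1)\ell}$-measurable. By Propositions~\ref{prop:short} and~\ref{prop:fast}, $\xi_k\prec\sqrt{\ell/N}$ and $\bbE[\xi_k|\cH_{k\ell}]\prec\ell/N$. Burkholder's inequality gives $\sum_{k<n}\xi_k\prec\Delta^{1/2}$ for $n\ell\leq\Delta N$. Since $N^{-1/200}\asymp\Delta^2$, Proposition~\ref{prop:slow} yields
\[
\one_{\Omega_1([0,n\ell])}|V_{n\ell}-V_0|\prec\Delta^{1/2},\qquad n\ell\leq\Delta N .
\]
Fix a small $\delta>0$. On an overwhelming event, all these quantities are at most $N^\delta\Delta^{1/2}=o(1)$, and so is the oscillation on each interval $[k\ell,(k+1)\ell]$. By induction on $n$, all the events $\Omega_1([0,n\ell])$ then hold. This proves the first claim.

We can now drop the indicator in Proposition~\ref{prop:slow} when $T=\Delta N$. Apply Proposition~\ref{prop:fast} on each interval $[t+k\ell,t+(k+1)\ell]$, noting that $\cH_t\subset\cH_{[t+k\ell-T_*,t+k\ell]}$. We obtain
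\[
\bbE\Big[f(V_{t+\Delta N})-f(V_t)-\frac1N\int_t^{t+\Delta N}\cL f(V_s)\,ds\,\Big|\,\cH_t\Big]\prec\Delta^2 .
\]
By the oscillation bound and Lemma~\ref{lem:coeff}(i) below, replacing $\cL f(V_s)$ by $\cL f(V_t)$ costs $O_\prec(\Delta^{3/2})$. It remains to take $f(V)=V_j$ and $f(V)=V_jV_k$.
\end{proof}

\subsection{Properties of the macroscopic coefficients}

\begin{lemma}\label{lem:coeff}
Let $d\geq2$.
\begin{enumerate}[label=(\roman*)]
\item The matrix $\sfb(u)$ is symmetric and nonnegative, with $|\sfb(u)|\leq C/|u|$ and $\sfb(u)u=0$. For bounded $a$, the function $D_a$ and all its derivatives are bounded, and $\nabla\cdot D_a=-D_aV$.
\item $D(V)\geq D_{a_1}(V)\geq c_0\langle V\rangle^{-C}\,\mathrm{Id}$.
\item The martingale problem for $\cL$ is well posed. Its semigroup satisfies, for $j\leq3$ and bounded continuous $\phi$,
\[
|\nabla^jP_\tau\phi(v)|\leq C\langle v\rangle^C(1\wedge\tau)^{-j/2}\|\phi\|_\infty .
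\]
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:coeff}.

\subsection{Coupling and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: The initial velocity.} Let $\mu$ be the uniform law on $\cB(v_0,N^{-M})$, with $M=d\eta+3$. Then $\bbP_\mu$ has an $\cH_0$-measurable density with respect to $\bbP$, and this density is at most $N^C$. Conditional expectations given $\cH_t$ are therefore the same under both measures. By H\"older's inequality with a large exponent, the relation $\prec$ is preserved too. So Proposition~\ref{prop:step} holds under $\bbP_\mu$.

Now start from $\bbP_{v_0}$, and add to all the velocities one independent vector $\xi$, uniform on $\cB(0,N^{-M})$. By Galilean invariance, this changes $V_t$ into $V_t+\xi$. The new initial law differs from $\bbP_\mu$ only in that the gas velocities are centred at $\xi$. The total variation distance between the two is thus at most $CN^{-M}\bbE[\mathcal N]\leq1/N$. This allows us to work under $\bbP_\mu$ until the last step.

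\medskip\noindent\textbf{Step 2: Comparison over a time $\Delta$.} The increments of $\cV$ over a time $\Delta$ satisfy the same estimates as in Proposition~\ref{prop:step}. Let $\phi$ be an $\cH_t$-measurable random function with $|\nabla^j\phi(v)|\leq K\langle v\rangle^C$ for $j\leq3$. Taylor's formula gives
\begin{equation}\label{eq:onestep}
\bbE_\mu[\phi(V_{t+\Delta N})|\cH_t]-P_\Delta\phi(V_t)\prec K\Delta^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: Comparison over a longer time.} Let $\theta\asymp\Delta^{1/24}$ be a multiple of $\Delta$, and let $\sigma=\Delta^{1/4}$. Assume now only that $|\phi|\leq1$ and $|\nabla\phi(v)|\leq C\theta^{-1/2}\langle v\rangle^C$. Apply \eqref{eq:onestep} on $\theta/\Delta$ successive steps to the functions $P_{\sigma+k\Delta}\phi$. By Lemma~\ref{lem:coeff}(iii) we may take $K=C\sigma^{-3/2}$, so the total error is $O_\prec(\Delta^{1/2}\sigma^{-3/2})=O_\prec(\Delta^{1/8})$. Since also $|P_\sigma\phi-\phi|(v)\leq C\theta^{-1/2}\sigma^{1/2}\langle v\rangle^C$, we get
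\begin{equation}\label{eq:thetastep}
\bbE_\mu[\phi(V_{t+\theta N})|\cH_t]-P_\theta\phi(V_t)\prec\theta^{-1/2}\Delta^{1/8},\qquad t+\theta N\leq T_* .
\end{equation}

\medskip\noindent\textbf{Step 4: The coupling.} Let $n=\lfloor\Delta^{-1/12}\rfloor$, so that $N^c\leq n\theta\leq T_*/N$. Equip $(\bbR^d)^{n+1}$ with the distance $\max_k|p_k-p'_k|$. For a closed set $E$, put $\Psi=(1-\theta^{-1/2}\mathrm{dist}(\cdot,E))_+$ and
\[
\Psi_k(p_0,\dots,p_k)=\bbE\big[\Psi(p_0,\dots,p_k,\cV_\theta,\dots,\cV_{(n-k)\theta})\,\big|\,\cV_0=p_k\big].
\]
By Lemma~\ref{lem:coeff}(iii), $\Psi_k$ satisfies the assumptions of Step 3 in its last variable. Moreover, $\Psi_k$ is obtained by applying $P_\theta$ to the last variable of $\Psi_{k+1}$ and evaluating at $p_k$. Summing \eqref{eq:thetastep} over the $n$ steps and using Step 1, we find for every $\delta>0$
\[
\big|\bbE_{v_0}\Psi\big((V_{k\theta N})_{k\leq n}\big)-\Psi_0(v_0)\big|\leq C_\delta N^\delta\, n\,\theta^{-1/2}\Delta^{1/8}\leq C'_\delta N^\delta\Delta^{1/48},
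\]
uniformly in $E$. Recall Strassen's theorem \cite{Str65}: if $\mathrm{Prob}[U\in E]\leq\mathrm{Prob}[\mathrm{dist}(U',E)\leq\alpha]+\beta$ for all closed $E$, then $U$ and $U'$ can be coupled to be within distance $\alpha$ with probability at least $1-\beta$. We apply it to the two sampled trajectories, with $\alpha=\theta^{1/2}\asymp\Delta^{1/48}$ and $\beta=C'_\delta N^\delta\Delta^{1/48}$. The coupling extends to the full processes by conditioning on the samples.

By Proposition~\ref{prop:step} and Burkholder's inequality, the oscillation of $V$ between two sampling times is $\prec\theta^{1/2}$ under $\bbP_\mu$. By Step 1, all these oscillations are at most $N^\delta\theta^{1/2}$ with $\bbP_{v_0}$-probability at least $1-2/N$. The same holds for $\cV$, whose coefficients are bounded. Since $\Delta^{1/48}\asymp N^{-1/19200}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
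Point (i) follows by integrating over $v_0$ and using dominated convergence.

For (ii), Theorem~\ref{thm:main} allows us to replace the process by $\lambda_N^{-1/2}\int_0^{\tau\lambda_N}\cV_s\,ds$, with an error at most $N^{-c/2}$. By Lemma~\ref{lem:coeff}, $\cL=\gamma^{-1}\nabla\cdot(\gamma D\nabla\,\cdot\,)$, so $\cV$ is reversible and ergodic with respect to $\gamma$. For a unit vector $e$ and a test function $g$,
\[
\Big|\int(e\cdot V)\,g\,\gamma\Big|=\Big|\int e\cdot\nabla g\,\gamma\Big|\leq\Big(\int e\cdot D^{-1}e\,\gamma\Big)^{1/2}\Big(\int\nabla g\cdot D\nabla g\,\gamma\Big)^{1/2},
\]
and the first factor is finite by Lemma~\ref{lem:coeff}(ii). For a stationary, reversible and ergodic Markov process, such a bound by the Dirichlet form implies the invariance principle, with the Green--Kubo variance \cite{KV86}. This variance is positive because $P_s$ is a positive self-adjoint operator.
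\end{proof}

\section{Controls at equilibrium}

\subsection{Concentration of the empirical measure}

For a Poisson process with intensity $\lambda$, Bernstein's inequality reads
\begin{equation}\label{eq:bern}
\mathrm{Prob}\Big[\Big|\sum_i\varphi(z_i)-\int\varphi\,d\lambda\Big|>\sqrt{2x}\,\|\varphi\|_{L^2(\lambda)}+x\|\varphi\|_\infty\Big]\leq2e^{-x},\qquad x>0.
\end{equation}
Given $V_t$, the points $(r^i_t,u^i_t)$ form a Poisson process with intensity $Ne^{-\Phi(r)/N}\gamma(V_t+u)\,dr\,du$. The factor $e^{-\Phi/N}$ changes the mean of $\pi_t(\varphi)$ by at most $C\|\varphi\|_\infty/N$. Hence
\begin{equation}\label{eq:conc}
\pi_t(\varphi)-\int\varphi(r,u)\gamma(V_t+u)\,dr\,du\prec\|\varphi\|_*:=\eps\|\varphi\|_{L^2(dr\,du)}+\eps^2\|\varphi\|_\infty .
\end{equation}
If $\varphi$ is supported in $\{|r|\leq C\}$, the right-hand side can be replaced by $\eps\|\varphi\|_\infty$. In particular,
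\begin{equation}\label{eq:basic}
F_t\prec\eps,\qquad \pi_t(\nabla^2\Phi)\prec\eps,\qquad \pi_t(\one_{|r|\leq C})\prec1 .
\end{equation}

At each integer time the velocities are Gaussian. Over a unit of time they change by $O_\prec(\eps)$. So, on an overwhelming event, all the speeds stay below $\log N$ during $[-2T_*,2T_*]$. We always work on this event. A particle with such a speed cannot travel around the torus in that time, so we argue as in $\bbR^d$.

\subsection{Observables}

We will need functions of the slow particles which vary on the scale $1/H$ in the variable $V$.

\begin{definition}\label{def:obs}
A function $\varphi\in\mathcal C^2$, supported in $\{|r|\leq N,\ |u|\leq1\}$, has \emph{size} $b$ if $\int\varphi(r,u)\,dr=0$ for all $u$ and
\[
\|\nabla_r^i\nabla_u^j\varphi\|_*\leq CbH^j\quad\text{for }i+j\leq1,\qquad
\|\nabla_r^i\nabla_u^j\varphi\|_*\leq CbH^jN^{1/4}\quad\text{for }i+j=2 .
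\]
An \emph{observable} of size $b$ and \emph{range} $\rho$ is a scalar or a vector whose components are sums of a bounded number of terms
\[
p(V)\,\pi(\varphi_1)\cdots\pi(\varphi_m),\qquad 0\leq m\leq2 .
\]
Here $p$ and its first two derivatives are bounded by $C\langle V\rangle^C$, each $\varphi_j$ has size $b_j$ and vanishes for $|u|\geq\rho$, and $\prod_jb_j\leq b$.
\end{definition}

By \eqref{eq:conc}, an observable $B$ of size $b$ satisfies $B_t\prec b$ and $\nabla_VB_t\prec Hb$.

The next lemma describes the response of $B$ to the perturbation caused by one fast particle. Fix $w\in[w_0,1]$ and a constant $C_1$. Consider the changes of the state
\[
V\to V+y',\qquad r^i\to r^i-y+e_i,\qquad v^i\to v^i+e_i'
\]
such that
\begin{equation}\label{eq:pert}
|y|+t_w|y'|\leq C_1\frac{t_w^2}N,\qquad |e_i|+t_w|e_i'|\leq C_1\frac{t_w^4}{N^2},\qquad e_i=e_i'=0\ \text{ if }|u^i|\leq\frac w2\text{ and }|r^i|\geq C_1 .
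\end{equation}
Let $\cR(B)$ be the supremum of $|B^{\rm new}-B-y'\cdot\nabla_VB|$ over all these changes.

\begin{lemma}\label{lem:taylor}
If $B$ has size $b$ and range $w/4$, then $\cR(B)\prec b\,t_w^2/N$. If $B=p(V)$, then $\cR(B)\prec t_w^2/N^2$.
\end{lemma}

\begin{proof}
The second claim is Taylor's formula. Since $H^2\leq N$, the first claim is stable under products, so we may assume that $B=\pi(\varphi)$.

Suppose first that all the $e_i,e_i'$ vanish. The remainder is then $\pi(\tilde\varphi)$, with
\[
\tilde\varphi(r,u)=\varphi(r-y,u-y')-\varphi(r,u)+y'\cdot\nabla_u\varphi(r,u).
\]
This function has zero integral in $r$. As $H^2N^{1/4}\leq N$,
\[
\|\tilde\varphi\|_*\leq C|y|\,\|\nabla_r\varphi\|_*+C|y'|^2\|\nabla_u^2\varphi\|_*\leq Cb\,t_w^2/N .
\]
So \eqref{eq:conc} gives the bound for fixed $(y,y')$. The remainder is Lipschitz in $(y,y')$ with constant $\mathcal NN^Cb$. Taking the maximum over a net of polynomially small mesh makes the bound uniform.

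We then add the displacements $e_i,e_i'$. Only the particles with $|r^i|\leq C_1$ and $|u^i|\leq1$ matter. On this bounded set the $L^1$ norm is controlled by the $L^2$ norm, which is at most $\eps^{-1}\|\cdot\|_*$. By \eqref{eq:conc} and the same net argument, the first order terms contribute
\[
O_\prec\Big(\eps^{-1}b\,\frac{t_w^4+Ht_w^3}{N^2}\Big)=O_\prec\Big(\frac{b\,t_w^2}N\Big),
\]
because $\eps t_w^2\leq1$ and $\eps Ht_w\leq1$. Finally $\|\nabla^2\varphi\|_\infty\leq CN^2b$, so the second order terms are $\prec b\,t_w^8/N^2$. This is enough since $t_w^6\leq N$.
\end{proof}

\section{Controls on the dynamics}\label{sec:dyn}

\subsection{Influence of an additional particle}

The \emph{free trajectory} of $z=(x,v)$ is $s\mapsto x+sv$. We first express the fact that the particles which have not yet been met are still Poisson distributed.

\begin{lemma}\label{lem:mecke}
Let $I\ni0$ be a compact interval, and let $S'\subset\bbT\times\bbR^d$ be a set determined measurably by the trajectory of the tagged particle on $I$. Let $S$ be the union of $S'$ and of the set of points whose free trajectory meets the ball during $I$. Then $\cF=\sigma(X_0,V_0,\omega\cap S)$ contains $\cH_I$, and for integrable $J$,
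\[
\bbE\Big[\frac1N\sum_{z_i\notin S}J(z_i,\omega)\,\Big|\,\cF\Big]=\bbE\Big[\int_{z\notin S}J(z,\omega\cup\{z\})\,\nu(dz)\,\Big|\,\cF\Big].
\]
\end{lemma}

\begin{proof}
A particle follows its free trajectory until its first visit to the ball, forward or backward from time $0$. If it makes no visit during $I$, it can be added or removed without affecting the other particles during $I$. This shows that $\cH_I\subset\cF$. It also shows that $z\notin S(\omega)$ if and only if $z\notin S(\omega\cup\{z\})$, and that in this case adding $z$ changes no $\cF$-measurable variable.

It remains to multiply by such a variable and to apply Mecke's formula $\bbE\sum_ih(z_i,\omega)=\int\bbE\,h(z,\omega\cup\{z\})\,\lambda(dz)$ for a Poisson process of intensity $\lambda$ \cite[Theorem 4.1]{LP17}. Outside $S$, the intensity is $N\nu$.
\end{proof}

\begin{lemma}\label{lem:noreturn}
Let $w\in[w_0,1]$ and assume that $\osc_{[t',t]}V\leq w/10$. Consider a free trajectory or the trajectory of a gas particle, with relative coordinates $(r_s,u_s)$. If $|r_t|\leq R+1$ and $|u_t|\geq w/2$, then $|r_s|>R+1$ for all $s\in[t',t-t_w]$.
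\end{lemma}

\begin{proof}
Let $e=u_t/|u_t|$. During $[t-t_w,t]$ the velocity of the particle changes by $O(t_w/N)$, so $e\cdot\dot r_s\geq w/3$ there. Hence $e\cdot r_{t-t_w}\leq-2(R+1)$. Going further back in time, the particle is free as long as $e\cdot r_s<-R$. So the inequality $e\cdot\dot r_s\geq w/3$ persists down to time $t'$.
\end{proof}

A \emph{weight at scale $w$} is a function $a(u)$ which vanishes for $|u|\leq w$ and satisfies $|\nabla^ja|\leq Cw^{-j}$ for $j\leq2$. Let $a$ be such a weight, let $B$ be a vector observable of size $b$ and range $w/4$, and let $t_w\leq t\leq N$. A superscript $z$ refers to the system in which the particle $z=(x,v)$ has been added, and $(r^z_t,u^z_t)$ are the relative coordinates of this particle. We want to expand
\[
J(z)=a(u^z_t)\,\nabla\Phi(r^z_t)\cdot B^z_t
\]
in terms of the variables $r=x+tv-X_t$ and $u=v-V_t$, in which $\nu(dz)=\gamma(V_t+u)\,dr\,du$. Set
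\begin{gather*}
k_1=\int_0^\infty\nabla\Phi(r-su)\,ds,\qquad k_2=\int_0^\infty s\,\nabla\Phi(r-su)\,ds,\\
Q(z)=a\,\nabla\Phi\cdot(k_1\cdot\nabla_V)B_t-2\big[(k_1\cdot\nabla a)\nabla\Phi+a\,\nabla^2\Phi\,k_2\big]\cdot B_t,\\
\mathcal U=\{z:\ |r|\leq R+1,\ \mathrm{dist}(u,\mathrm{supp}\,a)\leq w/2\},
\end{gather*}
where $a$ is evaluated at $u$ and $\Phi$ at $r$. The following lemma adapts the one-particle expansion of \cite{BLB}. It only involves times $t_w\ll N^{1/4}$.

\begin{lemma}\label{lem:insert}
There is an overwhelming event on which the following holds for all $z$ with $|v|\leq\log N$ whose free trajectory avoids the ball during $[0,t-t_w]$:
\begin{equation}\label{eq:expansion}
\Big|J(z)-a(u)\nabla\Phi(r)\cdot B_t-\frac1NQ(z)\Big|\leq\mathcal E\,\one_{\mathcal U}(z).
\end{equation}
Here $\mathcal E$ does not depend on $z$. It satisfies $\mathcal E\prec b\,t_w^2/N$ in general, and $\mathcal E\prec\eps t_w^4/N$ if $B=p(V)$. Furthermore,
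\begin{equation}\label{eq:intQ}
\int a(u)\nabla\Phi(r)\,\nu(dz)=0,\qquad \int Q\,d\nu=D_a(V_t):\nabla_VB_t-2D_a(V_t)V_t\cdot B_t .
\end{equation}
\end{lemma}

The points with $|v|>\log N$ will always be ignored in the integrals of $J$ and $Q$. Their contribution is $\prec N^{-k}$ for every $k$, by the Gaussian tail of $\nu$ and the crude bound $|J|+|Q|\leq N^C(1+\mathcal N+|V_0|)^C$.

\begin{proof}
By \eqref{eq:basic},
\[
\Xi:=\eps t_w+\int_{t-t_w}^t\Big(|F_s|+|\pi_s(\nabla^2\Phi)|+\eps\,\pi_s(\one_{|r|\leq R+1})\Big)ds\prec\eps t_w .
\]
We work on the overwhelming event $\{\Xi\leq N^{-1/4}\}$, on which $t_w\Xi=o(1)$.

\medskip\noindent\textbf{Step 1: Stability.} Let $y_s=X^z_s-X_s$ and $e^i_s=x^{i,z}_s-x^i_s$. These vanish for $0\leq s\leq t-t_w$. As long as $|y_s|\leq\|\nabla\Phi\|_\infty t_w^2/N$, the inequality $|\ddot e^i_s|\leq C(|e^i_s|+|y_s|)/N$ gives $|e^i_s|+t_w|\dot e^i_s|\leq Ct_w^4/N^2$. Expanding the force, we get
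\[
\ddot y_s=\frac1N\nabla\Phi(r^z_s)-\pi_s(\nabla^2\Phi)\,y_s+O\Big(\pi_s(\one_{|r|\leq R+1})\frac{t_w^4}{N^2}\Big).
\]
Since $\eps t_w^2\leq1$, the last two terms have time integral $O(t_w^2\Xi/N)=o(t_w/N)$. The bound assumed on $y$ is thus recovered with a factor $3/4$, and it holds up to time $t$.

A particle with $e^i\not\equiv0$ has come within distance $R+1$ of the tagged particle during $[t-t_w,t]$. If moreover $|u^i_t|\leq w/2$, then $|r^i_t|\leq C$. So the perturbation at time $t$ is of the form \eqref{eq:pert}, with $y'=\dot y_t$.

\medskip\noindent\textbf{Step 2: Expansion.} The acceleration of the added particle is $-\nabla\Phi(r^z_s)/N$. Hence $r^z_t-r=O(t_w^2/N)$ and $u^z_t-u=O(t_w/N)$, and all the terms of \eqref{eq:expansion} vanish outside $\mathcal U$.

Let $z\in\mathcal U$. The added particle is out of the range of $B$, and $\nabla\Phi(r-su)=0$ for $s\geq t_w$. Moreover $r^z_s=r-(t-s)u+O(t_w\Xi)$ on $[t-t_w,t]$. Integrating the equations of motion,
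\[
\dot y_t=\frac{k_1}N+O\Big(\frac{t_w^2\Xi}N\Big),\qquad
u^z_t-u=-\frac{2k_1}N+O\Big(\frac{t_w^2\Xi}N\Big),\qquad
r^z_t-r=-\frac{2k_2}N+O\Big(\frac{t_w^3\Xi}N\Big).
\]
Taylor's formula for $a$ and $\nabla\Phi$, and the definition of $\cR(B)$, give \eqref{eq:expansion} with
\[
\mathcal E=C\,\frac{t_w^2\Xi}N\big(t_w|B_t|+|\nabla_VB_t|\big)+C\,\cR(B).
\]
The bounds on $\mathcal E$ follow from Lemma~\ref{lem:taylor} and from $\eps t_w^2\leq1$, $\eps Ht_w\leq1$.

\medskip\noindent\textbf{Step 3: Integration.} The first identity in \eqref{eq:intQ} comes from $\int\nabla\Phi=0$. By definition, $\int\nabla\Phi\otimes k_1\,dr=\sfb(u)$. An integration by parts in $r$ shows that $\int\nabla^2\Phi\,k_2\,dr=\nabla_u\cdot\sfb(u)$. Hence
\[
\int Q\,dr=a\sfb:\nabla_VB_t-2\,\big(\nabla_u\cdot(a\sfb)\big)\cdot B_t .
\]
Integrate against $\gamma(V_t+u)\,du$, by parts in the last term, and use $\sfb(u)u=0$.
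\end{proof}

\subsection{Forward and backward martingales}

A \emph{shell at scale $w$} is a weight at scale $w$ which, if $w<1$, also vanishes for $|u|\geq4w$. The functions $a_w$ are shells. For a shell, \eqref{eq:conc} and $d\geq2$ give
\begin{equation}\label{eq:shell}
F^a_t\prec\eps w,\qquad |D_a|\leq Cw,\qquad \nu(\mathcal U)\leq Cw^2 .
\end{equation}
The point of the next estimate is that its right-hand side involves the size of $B$, and not that of $\nabla_VB$.

\begin{proposition}\label{prop:fb}
Let $a$ be a shell at scale $w\in[w_0,1]$, and let $B$ be a vector observable of size $b$ and range $w/4$. For $T\leq N$,
\[
\one_{\Omega_w([0,T])}\Big(\Big|\int_0^TF^a_t\cdot B_t\,dt\Big|+\Big|\frac1N\int_0^TD_a(V_t):\nabla_VB_t\,dt\Big|\Big)\prec b\Big(\sqrt{\frac{wT}N}+\frac TN\Big).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Forward in time.} Set $Z_t=F^a_t\cdot B_t-N^{-1}D_a(V_t):\nabla_VB_t$. We first prove the stated bound for $\one_{\Omega_w([0,T])}\int_0^TZ_t\,dt$. By \eqref{eq:shell} and $\eps H\leq1$, we have $Z_t\prec\eps wb$. The times $t\leq t_w\wedge T$ therefore contribute $O_\prec(\eps wb\sqrt{t_wT})=O_\prec(b\sqrt{wT/N})$, and we may assume that $T\geq t_w$.

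Let $S_t$ and $\cF_t$ be given by Lemma~\ref{lem:mecke} with $I=[0,t]$ and $S'=\{|v-V_0|\leq w/3\}$. The $\sigma$-fields $\cF_t$ increase with $t$. For $t\geq t_w$, define
\[
Y_t=Z_t\,\one_{\Omega_w([0,t-t_w])}\,\one_{\{\osc_{[0,t]}V\leq w/50\}} .
\]
On $\Omega_w([0,T])$, we have $Y_t=Z_t$ for all $t\in[t_w,T]$. Moreover $Y_t$ is $\cF_t$-measurable. Indeed, when the last indicator is nonzero, a particle with $|u^i_t|\leq w/4$ has either visited the ball or kept its initial velocity, and in both cases it started in $S_t$.

We claim that
\begin{equation}\label{eq:condmean}
\bbE[Y_t\,|\,\cF_{t-t_w}]\prec b/N .
\end{equation}
The first indicator in $Y_t$ is $\cF_{t-t_w}$-measurable. Since $\osc_{[t-t_w,t]}V\prec\eps t_w$, it implies the second one on an overwhelming event. When both hold, Lemma~\ref{lem:noreturn} shows that the particles contributing to $F^a_t$ started outside $S_{t-t_w}$. It also shows that the points of $\mathcal U$ with $|v|\leq\log N$ lie outside $S_{t-t_w}$. By Lemma~\ref{lem:mecke}, we can thus replace $F^a_t\cdot B_t$ in \eqref{eq:condmean} by $\int_{z\notin S_{t-t_w}}J\,d\nu$. By Lemma~\ref{lem:insert} and \eqref{eq:shell}, this integral equals
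\[
\frac1ND_a(V_t):\nabla_VB_t-\frac2ND_a(V_t)V_t\cdot B_t+O_\prec\Big(w^2\,\frac{b\,t_w^2}N\Big).
\]
This proves \eqref{eq:condmean}.

For fixed $s\in[0,t_w)$, the variables $Y_t-\bbE[Y_t|\cF_{t-t_w}]$, for $t=s+jt_w$ and $j\geq1$, are martingale differences. They are $\prec\eps wb$. Burkholder's inequality, followed by an integration over $s$, gives
\[
\int_{t_w}^TY_t\,dt\prec t_w\sqrt{T/t_w}\;\eps wb+\frac{Tb}N\leq Cb\Big(\sqrt{\frac{wT}N}+\frac TN\Big).
\]

\medskip\noindent\textbf{Step 2: Backward in time.} Since $\Phi$ is even, the trajectory
\[
t\mapsto\big(-X_{T-t},\,V_{T-t},\,(-x^i_{T-t},v^i_{T-t})_i\big)
\]
solves \eqref{eq:dyn}, and it has the same law under $\bbP$ as the original one. This transformation preserves $\Omega_w([0,T])$ and changes the sign of $F^a$. The class of observables is invariant under $r\to-r$. We apply Step 1 to the reversed trajectory and to the reflected observable. This gives the same bound for
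\[
\one_{\Omega_w([0,T])}\int_0^T\Big(-F^a_t\cdot B_t-\frac1ND_a(V_t):\nabla_VB_t\Big)dt .
\]
The result follows by taking the sum and the difference of the two integrals.
\end{proof}

\begin{corollary}\label{cor:div}
If $A$ is a vector observable of size $b$ and range $1/4$, then for $T\leq N$
\[
\one_{\Omega_1([0,T])}\,\frac1N\int_0^T\Div_VA_t\,dt\prec b\sqrt{T/N}.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:coeff}, $B=D_{a_1}^{-1}A$ is an observable of size $b$, and $\Div_VA=D_{a_1}:\nabla_VB+O_\prec(b)$. Apply Proposition~\ref{prop:fb} with $w=1$.
\end{proof}

\subsection{The slow particles}

We now write the slow force as a sum of terms which can be handled by the previous subsection. Set $b_0=\sqrt{Hw_0/N}\asymp N^{-0.401}$.

\begin{lemma}\label{lem:corrector}
We have
\[
\nabla f(V_t)\cdot\Fs_t=-\frac{d}{dt}G_t+\frac1N\Div_VA_t+\sum_aF^a_t\cdot B^a_t+O_\prec\big(N^{-1-1/200}\big),
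\]
where
\begin{itemize}
\item $G$ is an observable of size $b_0$,
\item $A$ is an observable of size $N^{-1/200}\log N$ and range $1/4$,
\item the sum runs over $O(\log N)$ shells at dyadic scales $w\in[8w_0,1]$, and each $B^a$ is an observable of size $Hb_0$ and range $2w_0$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: The corrector.} Let $\Phi_*$ be the convolution of $\Phi$ with a smooth even probability density at scale $N^{-1/4}$. Its derivatives of order at most $3$ are bounded, $\|\nabla^4\Phi_*\|_\infty\leq CN^{1/4}$, and $\|\nabla\Phi-\nabla\Phi_*\|_\infty\leq C\eps$. By \eqref{eq:conc},
\[
\Fs_t=\pi_t(\chi_{w_0}\nabla\Phi_*)+O_\prec(w_0/N).
\]
Define $G=\nabla f(V)\cdot\pi(\varphi)$, where
\[
\varphi=\chi_{w_0}(u)\int_0^\infty\chi\Big(\frac sH\Big)\nabla\Phi_*(r+su)\,ds,\qquad
\bar\varphi=-\frac{\chi_{w_0}(u)}H\int_0^\infty\chi'\Big(\frac sH\Big)\nabla\Phi_*(r+su)\,ds .
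\]
We have $|\varphi|\leq C\min(H,|u|^{-1})$ and $\int|\varphi|\,dr\leq CH$. Hence
\[
\|\varphi\|_{L^2}^2\leq CH\int_{|u|\leq2w_0}\frac{du}{|u|}\leq CHw_0,\qquad\text{so that}\qquad\|\varphi\|_*\leq Cb_0 .
\]
A derivative in $u$ either falls on $\chi_{w_0}$, at a cost $w_0^{-1}\leq H$, or falls on $\Phi_*$ and brings a factor $s\leq2H$. The same computation thus applies to the derivatives of $\varphi$. It shows that $G$ has size $b_0$ and that $\nabla_VG$ has size $Hb_0$, both with range $2w_0$.

Since $u\cdot\nabla_r\varphi=-\chi_{w_0}\nabla\Phi_*+\bar\varphi$ and $\dot u^i=-F-N^{-1}\nabla\Phi(r^i)$, we get
\begin{equation}\label{eq:Gdot}
\nabla f\cdot\pi(\chi_{w_0}\nabla\Phi_*)=-\dot G+\nabla f\cdot\pi(\bar\varphi)+F\cdot\nabla_VG-\frac1N\nabla f\cdot\pi\big((\nabla\Phi\cdot\nabla_u)\varphi\big).
\end{equation}
We treat the last three terms in reverse order.

\medskip\noindent\textbf{Step 2: The recoil of the slow particles.} For $|r|\leq R$, only the times $s\leq C/|u|$ contribute to $\varphi$. Hence $|(\nabla\Phi\cdot\nabla_u)\varphi|\leq C\min(H,|u|^{-1})^2$, and the norm $\|\cdot\|_*$ of this function is at most $C\eps H\leq Cw_0$. After an integration by parts in $u$, its integral against $\gamma(V+u)\,dr\,du$ is at most $C\int_{|u|\leq2w_0}|u|^{-1}du\leq Cw_0$. By \eqref{eq:conc}, the last term of \eqref{eq:Gdot} is $\prec w_0/N$.

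\medskip\noindent\textbf{Step 3: The quadratic term.} Let $F^<=F^{\chi_{8w_0}}$, which is an observable of size $\eps w_0$ and range $16w_0$. Then
\[
F\cdot\nabla_VG=\sum_{8w_0\leq w\leq1}F^{a_w}\cdot\nabla_VG+\Div_V(GF^<)-G\,\Div_VF^< .
\]
The sum has the required form. The observable $NGF^<$ has size
\[
Nb_0\,\eps w_0=\sqrt{Hw_0^3}\asymp N^{-1/200},
\]
and we include it in $A$. Finally, with $(\mathrm e_l)$ the canonical basis and $a^{(l)}=w_0\,\partial_l\chi_{8w_0}$,
\[
-G\,\Div_VF^<=\sum_{l=1}^dF^{a^{(l)}}\cdot\frac{G\,\mathrm e_l}{w_0}.
\]
Each $a^{(l)}$ is a shell at scale $8w_0$, and $b_0/w_0\leq Hb_0$. So this term has the required form as well.

\medskip\noindent\textbf{Step 4: The averaged force.} Let
\[
\mathcal K(u)=\chi(20|u|)\,\frac{u}{|\mathbb S^{d-1}|\,|u|^d}.
\]
Then $\Div\mathcal K=\delta_0-\zeta$, where $\zeta$ is smooth and supported in $\cB(0,1/10)$. With convolutions acting on the variable $u$, each component of $\bar\varphi$ satisfies $\bar\varphi_j=\Div_u(\mathcal K*\bar\varphi_j)+\zeta*\bar\varphi_j$.

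Lemma~\ref{lem:fourier} in the appendix applies to $\bar\varphi_j$. It also applies to its derivatives of order at most $2$, with a factor $H$ for each derivative in $u$. Since $\sqrt{Nw_0/H^3}\asymp N^{-1/200}$, it shows that $N\mathcal K*\bar\varphi_j$ and $N\zeta*\bar\varphi_j$ have size $N^{-1/200}\log N$. Both vanish for $|u|\geq1/4$. Recalling that $\pi(\Div_u\,\cdot\,)=-\Div_V\pi(\cdot)$, we obtain
\[
\nabla f\cdot\pi(\bar\varphi)=-\frac1N\Div_V\Big(\sum_j\partial_jf(V)\,\pi(N\mathcal K*\bar\varphi_j)\Big)+O_\prec\big(N^{-1-1/200}\big).
\]
This gives the other part of $A$ and completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Let $t\leq\ell$. The event $\Omega_{w_0}([0,t])$ implies $\Omega_w([0,t])$ for all $w\geq w_0$. Proposition~\ref{prop:fb} with constant $B$, summed over the shells $a_w$, gives
\begin{equation}\label{eq:fastsize}
\one_{\Omega_{w_0}([0,t])}\int_0^t\Ff_s\,ds\prec\sqrt{t/N}.
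\end{equation}
For the slow force, use Lemma~\ref{lem:corrector} with $f$ a coordinate function. Estimate its terms by Corollary~\ref{cor:div} and Proposition~\ref{prop:fb}, noting that $Hb_0\leq1$. Together with \eqref{eq:fastsize}, this yields
\[
\one_{\Omega_{w_0}([0,t])}|V_t-V_0|\prec b_0+\sqrt{t/N}.
\]
For $t\leq\ell$, the right-hand side is at most $CN^{-0.001}w_0$.

Fix a small $\delta>0$. On an overwhelming event, this bound holds with a factor $N^\delta$ for all integers $t\leq\ell$, and $V$ oscillates by at most $N^\delta\eps$ on each unit interval. By induction on $t$, the event $\Omega_{w_0}([0,\ell])$ then holds. We can therefore drop the indicators. Since $b_0\leq\sqrt{T/N}$ for $T\geq Hw_0$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
Integrate the identity of Lemma~\ref{lem:corrector} over $[0,T]$. The boundary terms are $\prec b_0$. The error term contributes $O_\prec(N^{-1/200})$, and so does the divergence term by Corollary~\ref{cor:div}.

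Consider now a shell $a$ at scale $w$. Cut $[0,T]$ into intervals of length $\ell_w=\ell w/w_0\leq N$, the last one being possibly shorter. By Proposition~\ref{prop:short}, $\Omega_w$ is overwhelming on each of them. Proposition~\ref{prop:fb} then gives
\[
\int_0^TF^a_t\cdot B^a_t\,dt\prec\frac N{\ell_w}\,Hb_0\Big(\sqrt{\frac{w\ell_w}N}+\frac{\ell_w}N\Big)=Hb_0\Big(\sqrt{\frac{Nw_0}\ell}+1\Big)\leq CN^{-0.046}.\qedhere
\]
\end{proof}

\subsection{The recollisions}

\begin{proof}[Proof of Proposition~\ref{prop:fast}]
Throughout this proof, $w=w_0$, $a=1-\chi_{w_0}$ and $B=\nabla f(V)$. We take $X_0$ as the origin of space. Let $h_1\asymp N^{0.33}$ and $h_2\asymp N^{1/4}$ be powers of $2$, and let $\delta\in(0,10^{-4})$ be arbitrary.

\medskip\noindent\textbf{Step 1: Good paths and old particles.} Call a $\mathcal C^1$ path $X:[-T_*,\ell]\to\bbR^d$, with $X_0=0$ and velocity $V$, \emph{good} if $|V|\leq\log N$ and if
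\[
\osc_IV\leq N^\delta\sqrt{|I|/N}\qquad\text{for every interval $I$ of length $h_1$, $h_2$ or $\ell$.}
\]
By Proposition~\ref{prop:short}, the path of the tagged particle is good on an overwhelming event. Along a good path, $V$ oscillates by $o(kw_0)$ on intervals of length $k\ell$, for integers $k\geq1$.

Let $Y$ be the piecewise linear path on $[-T_*,0]$ which interpolates the coordinatewise integer parts of the points $X_{-jh_1}$. Since $h_1^{3/2}\eps\asymp N^{-0.005}$, a good path satisfies $|X-Y|\leq\sqrt d+1$. Define the set of \emph{old} points
\[
\mathcal O=\big\{(x,v):\ |v|\leq\log N,\ \ |x-sv-Y_{-s}|\leq R+\sqrt d+1\ \text{ for some }s\in[\ell,T_*]\big\}.
\]
Partition it into sets $\mathcal O_\sigma$, for $\sigma=\ell,2\ell,4\ell,\dots,T_*/2$, according to the first interval $[\sigma,2\sigma]$ which contains such an $s$. We claim that, for a good path and $t\in[0,\ell]$,
\begin{equation}\label{eq:oldmeasure}
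\nu\big(\mathcal O_\sigma\cap\{|x+tv-X_t|\leq R+1\}\big)\leq Cm_\sigma,\qquad m_\sigma:=\min\Big(\frac{w_0}\ell,\frac{\log N}\sigma\Big).
\end{equation}
Indeed, the velocity of a point in this set is within $C/\sigma$ of the curve
\[
s\in[\sigma,2\sigma]\mapsto\frac{X_t-X_{-s}}{t+s}.
\]
The length of this curve is at most $\osc_{[-2\sigma,\ell]}V\leq C\sigma m_\sigma$. So the velocity lies in a union of $C(1+\sigma^2m_\sigma)$ balls of radius $C/\sigma$. For each velocity, the position lies in a ball of radius $R+1$. As $d\geq2$ and $\sigma^{-2}\leq m_\sigma$, this proves \eqref{eq:oldmeasure}.

\medskip\noindent\textbf{Step 2: Integrating out the other particles.} The times $t\leq t_w$ contribute $O_\prec(\eps t_w)$ to the integral in the proposition, which is negligible. Fix $t\in[t_w,\ell]$, and set
\[
j^i_t=a(u^i_t)\nabla\Phi(r^i_t)\cdot\nabla f(V_t),\qquad j_t(z)=a(v-V_t)\nabla\Phi(x+tv-X_t)\cdot\nabla f(V_t).
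\]
Apply Lemma~\ref{lem:mecke} with $I=[-T_*,t-t_w]$ and $S'=\mathcal O$. Suppose that the path is good. By Lemma~\ref{lem:noreturn}, the particles with $j^i_t\neq0$ avoid the ball during $[-\ell,t-t_w]$, and so do the free trajectories of the points of $\mathcal U$ with $|v|\leq\log N$. A visit during $[-T_*,-\ell]$ forces membership in $\mathcal O$. So for all these particles and points, belonging to $S$ is the same as belonging to $\mathcal O$.

Under the conditional expectation, we can thus replace $\nabla f(V_t)\cdot\Ff_t=N^{-1}\sum_ij^i_t$ by $N^{-1}\sum_{z_i\in\mathcal O}j^i_t+\int_{z\notin S}J\,d\nu$. By Lemma~\ref{lem:insert},
\[
\int_{z\notin S}J\,d\nu=-\int_{\mathcal O}j_t\,d\nu+\frac1N\big(D_a:\nabla^2f-2D_aV_t\cdot\nabla f\big)-\frac1N\int_{\mathcal O}Q\,d\nu+O_\prec\Big(\frac{\eps t_w^4}N\Big).
\]
Here $\eps t_w^4\asymp N^{-0.084}$ and $|D-D_a|\leq Cw_0$. Also $\sup|Q|\prec t_w^2$, so that $\int_{\mathcal O}Q\,d\nu\prec t_w^2w_0/\ell\leq N^{-1/2}$ by \eqref{eq:oldmeasure}. Since there are $O(\log N)$ values of $\sigma$, it is now enough to prove that
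\begin{equation}\label{eq:oldgoal}
\Gamma_\sigma:=\int_{t_w}^\ell\Big(\frac1N\sum_{z_i\in\mathcal O_\sigma}j^i_t-\int_{\mathcal O_\sigma}j_t\,d\nu\Big)dt\prec N^{-1/200}\,\frac\ell N .
\end{equation}

\medskip\noindent\textbf{Step 3: Discretizing the path.} Fix $\sigma$. The \emph{code} of a good path consists of
\begin{itemize}
\item the integer parts of $X_{-jh_1}$, for $0\leq jh_1\leq2\sigma$,
\item the values of $(X_{jh_2},V_{jh_2})$ rounded to $N^{-1}\mathbb Z^{2d}$, for $0\leq jh_2\leq\ell$.
\end{itemize}
The code determines $\mathcal O_\sigma$. There are at most $\exp(CE_\sigma\log N)$ codes, where
\[
E_\sigma=\sigma/h_1+\ell/h_2 .
\]
For each code, choose one good path $\tilde X$ which has this code. Let $\tilde V$ be its velocity, and let $\tilde\jmath_t$ be the corresponding function $j_t$. Define the deterministic functions
\begin{align*}
\Theta(z)&=\one_{\mathcal O_\sigma}(z)\int_{t_w}^\ell\tilde\jmath_t(z)\,dt,\\
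\kappa(z)&=\one_{\mathcal O_\sigma}(z)\int_0^\ell\one\big\{|x+tv-\tilde X_t|\leq R+1,\ |v-\tilde V_t|\geq w_0/2\big\}\,dt .
\end{align*}
By Lemma~\ref{lem:noreturn} and \eqref{eq:oldmeasure},
\begin{equation}\label{eq:kappa}
|\Theta|\leq C\kappa\log N,\qquad \kappa\leq t_w,\qquad \int\kappa\,d\nu\leq C\ell m_\sigma\leq Cw_0 .
\end{equation}

Suppose that the true path is good and has this code. On $[0,\ell]$, since $t_w\leq h_2$,
\[
|X_t-\tilde X_t|+t_w|V_t-\tilde V_t|\leq CN^\delta h_2^{3/2}\eps\leq CN^{\delta-1/8}.
\]
If $j^i_t\neq0$ or $j_t(z_i)\neq0$, then by Lemma~\ref{lem:noreturn} particle $i$ is free during $[0,t-t_w]$. At time $t$ it therefore differs from its free trajectory by $O(t_w^2/N)$ in position and $O(t_w/N)$ in velocity. Consequently, both $|j^i_t-\tilde\jmath_t(z_i)|$ and $|j_t(z)-\tilde\jmath_t(z)|$ are bounded by $N^{2\delta-1/8}$ times the indicator in the definition of $\kappa$. Writing $[\psi]=N^{-1}\sum_i\psi(z_i)-\int\psi\,d\nu$, we get
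\begin{equation}\label{eq:Gamma}
|\Gamma_\sigma|\leq\big|[\Theta]\big|+N^{2\delta-1/8}\Big(\big|[\kappa]\big|+2\int\kappa\,d\nu\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: Union bound.} Apply \eqref{eq:bern} to $\Theta$ and $\kappa$ for each code, with $x=E_\sigma(\log N)^2$. The factor $e^{-\Phi/N}$ in the intensity shifts their means by at most $Ct_w\log N/N$. By \eqref{eq:kappa}, on an overwhelming event and simultaneously for all codes,
\[
\big|[\Theta]\big|+\big|[\kappa]\big|\leq N^\delta\Big(\sqrt{\frac{E_\sigma\,\ell m_\sigma}{Nw_0}}+\frac{E_\sigma}{Nw_0}\Big).
\]
In particular this holds for the code of the true path. The two bounds in the definition of $m_\sigma$ give $E_\sigma m_\sigma\leq\log N/h_1+w_0/h_2$. Inserting this in \eqref{eq:Gamma}, and recalling that $\delta$ is arbitrary, we obtain
\[
\frac N\ell\,\Gamma_\sigma\prec\sqrt{\frac N{\ell h_1w_0}}+\sqrt{\frac N{\ell h_2}}+\frac{T_*}{\ell h_1w_0}+\frac1{h_2w_0}+\frac{N^{7/8}w_0}\ell .
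\]
By \eqref{eq:param}, these five terms are of order $N^{-0.008}$, $N^{-0.02}$, $N^{-0.006}$, $N^{-0.146}$ and $N^{-0.019}$. This proves \eqref{eq:oldgoal}, and hence the proposition.
\end{proof}

\appendix
\section{Technical lemmas}

\subsection{The macroscopic coefficients}\label{app:coeff}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
\textbf{(i)} In the definition of $\sfb$, only $|r|\leq R$ and $s\leq2R/|u|$ contribute, so $|\sfb(u)|\leq C/|u|$. Also $\sfb(u)u=\int\Phi\nabla\Phi=0$. By Plancherel's formula, as in \cite{BLB},
\[
\sfb(u)=\frac\pi{(2\pi)^d}\int k\otimes k\,|\hat\Phi(k)|^2\,\delta(k\cdot u)\,dk,
\]
which is symmetric and nonnegative. The function $1/|u|$ is locally integrable for $d\geq2$, and the derivatives of $D_a$ fall on $\gamma$. They are therefore bounded. The identity $\nabla\cdot D_a=-D_aV$ follows from $\sfb(u)u=0$.

\medskip\noindent\textbf{(ii)} For a unit vector $e$, the Fourier formula gives
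\[
e\cdot D_{a_1}(V)e=\frac\pi{(2\pi)^d}\int\frac{(k\cdot e)^2|\hat\Phi(k)|^2}{|k|}\int_{k^\perp}a_1(u)\gamma(V+u)\,du\,dk .
\]
A standard Gaussian vector of dimension $d-1\geq1$ avoids any given ball of radius $2$ with probability at least $c_0$. So the inner integral is at least $c_0\exp(-(k\cdot V)^2/2|k|^2)$. Choose a unit vector $k_0$ orthogonal to $V$. For $\rho\leq1/(2\langle V\rangle)$, we have $|k\cdot V|\leq|k|$ on $\cB(k_0,\rho)$, and thus
\[
e\cdot D_{a_1}(V)e\geq c_0\int_{\cB(k_0,\rho)}|(k\cdot e)\hat\Phi(k)|^2\,dk .
\]
The function $(k\cdot e)\hat\Phi(k)$ is entire and not identically zero. By compactness in $(e,k_0)$, there is an integer $m$ such that its Taylor polynomial of degree $m$ at $k_0$ has norm at least $c_0$, uniformly. The quadratic mean of the function over $\cB(k_0,\rho)$ is then at least $c_0\rho^m-C\rho^{m+1}$. We conclude by taking for $\rho$ a small multiple of $\langle V\rangle^{-1}$.

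\medskip\noindent\textbf{(iii)} The coefficients are bounded and smooth, and $D$ is positive definite at each point. So the martingale problem is well posed \cite{SV79}, and $P_\tau\phi$ is a smooth solution of $\partial_\tau P_\tau\phi=\cL P_\tau\phi$ for $\tau>0$. Fix $v$ and $\tau$, let $\rho=c_0\langle v\rangle^{-C_0}(1\wedge\tau)^{1/2}$, and set
\[
U(s,y)=P_{\tau+\rho^2s}\phi\big(v+\rho\,\Sigma(v)y\big),\qquad -1<s\leq0,\quad |y|<1 .
\]
This function solves a parabolic equation with diffusion matrix $\Sigma(v)^{-1}D\,\Sigma(v)^{-1}$ and drift $2\rho\,\Sigma(v)^{-1}\Lambda$, where $D$ and $\Lambda$ are evaluated at $v+\rho\Sigma(v)y$. By (i) and (ii), for $C_0$ large and $c_0$ small, this matrix lies between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$, and the coefficients are bounded in $\mathcal C^3$ uniformly in $v$ and $\tau$. The interior Schauder estimates \cite[Chapter 8]{Kry96} give $|\nabla^jU(0,0)|\leq C\|\phi\|_\infty$ for $j\leq3$. Going back to the original variables proves the claim.
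\end{proof}

\subsection{A Fourier estimate}

The kernels $\mathcal K$ and $\zeta$ were introduced in Step 4 of the proof of Lemma~\ref{lem:corrector}.

\begin{lemma}\label{lem:fourier}
Let $\alpha\in\mathcal C^\infty_c(\bbR^d)$ be supported in $\cB(0,2)$, let $\beta$ be bounded, and let $m$ be a multi-index with $1\leq|m|\leq3$. Set
\[
\psi(r,u)=\alpha\Big(\frac u{w_0}\Big)\frac1H\int_H^{2H}\beta\Big(\frac sH\Big)\,\partial^m\Phi_*(r+su)\,ds .
\]
Then, for $K=\mathcal K$ and for $K=\zeta$,
\[
\|K*\psi\|_\infty\leq Cw_0,\qquad \|K*\psi\|_{L^2}^2\leq C\,w_0H^{-3}\log N .
\]
\end{lemma}

\begin{proof}
The first bound holds because $\psi$ is bounded and supported in $\{|u|\leq2w_0\}$, while $|K(u)|\leq C|u|^{1-d}$.

For the second one, let $(k,\xi)$ be the variables dual to $(r,u)$. The transform $\hat{\mathcal K}$ is the convolution of a multiple of $\xi/|\xi|^2$ with a Schwartz function. So $|\hat K(\xi)|\leq C\langle\xi\rangle^{-1}$ in both cases. Furthermore,
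\[
|\hat\psi(k,\xi)|\leq C|k|^{|m|}|\hat\Phi(k)|\,I(k,\xi),\qquad I(k,\xi)=\frac1H\int_H^{2H}w_0^d\,\big|\hat\alpha\big(w_0(\xi-sk)\big)\big|\,ds .
\]
Put $\lambda=H|k|$. Integrating $|\hat\alpha|$ along a line gives $I\leq Cw_0^{d-1}/\lambda$. Next,
\[
\int I(k,\xi)\langle\xi\rangle^{-2}\,d\xi\leq C\lambda^{-2}\log(2+\lambda).
\]
Indeed, on $\{|\xi|\geq\lambda/2\}$ we use $\int I\,d\xi\leq C$. On $\{|\xi|<\lambda/2\}$ we have $|\xi-sk|\geq\lambda/2$, so that $I\leq C\lambda^{-d}$, while the integral of $\langle\xi\rangle^{-2}$ is at most $C\lambda^{d-2}\log(2+\lambda)$. Combining the two bounds,
\[
\|K*\psi\|_{L^2}^2\leq C\,\frac{w_0^{d-1}}{H^3}\int|k|^{2|m|-3}\,|\hat\Phi(k)|^2\log(2+H|k|)\,dk .
\]
The integral is $O(\log N)$. It converges at the origin because $|m|\geq1$ and $d\geq2$, and at infinity because $|m|\leq3$ and $\Phi\in\mathcal C^3_c$.
\end{proof}

\end{document}
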